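\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Floquet Landau Levels beyond the Static Gap Bound in Shaken Optical Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that translating a fixed honeycomb optical lattice, with no other
control, can give spinless atoms any Floquet Hamiltonian
$K(\mathbf p-\mathbf A)^2+U$, where $\mathbf A$ and $U$ are periodic with
finitely many harmonics and $K\geq1$ is arbitrary. The proof keeps all Bloch
bands and applies in two or more dimensions. In two dimensions it yields
arbitrarily flat Chern bands that approach Landau levels, with two new
properties. First, their gap approaches $K$ times the largest gap possible in a
static system with the same mass, density and Chern number. Second, at fixed
gap, the rate of escape from these bands falls faster than any inverse power of
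the lattice depth. The price is a deep lattice, shaken rapidly across a unit
cell.
\end{abstract}

\maketitle

Periodic driving can give a topological band structure to a system that has none
at rest. Following the analogous proposal for irradiated graphene \cite{Oka},
Zheng and Zhai \cite{ZZ} showed in a tight-binding model that a circularly
shaken honeycomb lattice behaves like the Haldane model \cite{Haldane}. Their
scheme needs only an ordinary lattice and a modulation of laser phases. Floquet
Chern bands have since been observed \cite{Jotzu,Flaschner}, as have anomalous
Floquet phases \cite{Wintersperger}, and related drives have been designed to
give well-separated bands \cite{Baur}.

Two limitations remain. One is the gap, which in these schemes is set by the
tunneling energy. Optical flux lattices avoid tight binding by using internal
states \cite{Cooper}. However, Onishi and Fu \cite{OF} showed that every static
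Chern insulator of particles with mass $m$, in scalar and vector potentials that
may depend on spin, obeys
\begin{equation}
\Delta\leq\frac{2\pi\hbar^2 n}{m|C|}. \label{bound}
\end{equation}
Here $\Delta$ is the gap, $n$ the density and $C$ the Chern number, and Landau
levels attain equality. The other limitation is excitation to higher bands
\cite{Weinberg}, which a tight-binding model omits. For the continuum honeycomb
lattice, Sagiv and Weinstein \cite{SW} proved an effective gap near the Dirac
points. That gap shrinks with their small parameter, and the dynamics is
controlled up to a fixed inverse power of it.

In this letter we remove both limitations, using the same lattice and the same
kind of control as Ref.~\cite{ZZ}. Rigid shaking can produce an arbitrary
periodic magnetic Hamiltonian, and can at the same time make the atom lighter by
any factor $K$. This gives two improvements.

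The first is the gap. We obtain Landau-like Floquet bands whose gap exceeds the
right side of Eq.~(\ref{bound}) by any chosen factor. There is no contradiction,
since Eq.~(\ref{bound}) concerns ground states. The enlarged gap protects the
bands against static potentials in the usual way.

The second is heating. With the gap held fixed, the lifetime of the bands grows
faster than any power of the lattice depth. This is proved for the full
Schr\"odinger equation, uniformly over the Brillouin zone.

Several ingredients have precedents. Cox and Levi \cite{CoxLevi} showed that a
rapidly varying scalar potential exerts a small Lorentz-like force on a
classical particle. Beauchard and Pozzoli \cite{BP}, building on Ref.~\cite{DN},
showed that several freely tunable, unbounded potential amplitudes can
approximate any phase imprint or flow. Their result is the closest to ours. It
concerns strong convergence, and gives neither rates nor invariant bands.
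Enlarging a Hamiltonian by alternating squeezing operations is known for
oscillators \cite{Arenz}, and we use periodic shears in the same spirit. Our
choice of waveform adapts a symmetrization argument of Sussmann \cite{Sussmann}.

\textit{General Method. } We set $\hbar=2m=1$ and consider, in dimension
$d\geq2$,
\begin{equation}
\hat H(t)=\mathbf p^2+V_0\,v(\mathbf x-\mathbf r(t))+w(\mathbf x).
\label{H}
\end{equation}
The depth $V_0$ is constant, and the only control is the displacement
$\mathbf r(t)$. The function $v$ is a real, even trigonometric polynomial with
zero mean and period lattice $\Lambda$. We assume that there are vectors
$\kappa_0,\dots,\kappa_d$ such that the $\kappa_j-\kappa_0$ form a basis of the
reciprocal lattice $\Lambda^*$ and every difference $\kappa_i-\kappa_j$, $i\neq
j$, occurs in the Fourier series of $v$. This is the pattern made by $d+1$
interfering beams. Some such condition is needed, because a separable lattice
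has a separable evolution and cannot produce a magnetic field.

The term $w$ is an optional static perturbation, which the drive does not depend
on. It is smooth and periodic. If its period is a supercell, Bloch functions
refer to that supercell.

Norms are taken over one cell, on Bloch functions of quasimomentum $\mathbf k$,
and all constants are uniform in $\mathbf k$. For a family of unitary operators
we write $\hat F\simeq\sum_j\epsilon^jF_j$ if the $F_j$ act continuously on
smooth functions and, for each $N$, there are $c$ and $R$ with
\begin{equation}
\Big\|\Big(\hat F-\sum_{j<N}\epsilon^jF_j\Big)\psi\Big\|
\leq c\,\epsilon^N\|\psi\|_{H^R}. \label{asym}
\end{equation}
Here $H^R$ is the Sobolev norm. By unitarity, such expansions can be multiplied.
We drop overall phases that do not depend on $\mathbf k$.

\textbf{Theorem.} \textit{Let $K\geq1$. Let $\mathbf A$ and $U$ be real
trigonometric polynomials with period $\Lambda$, with $\mathbf A$ of zero mean.
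There are constants $J,M,\beta$ with the following property. For every small
$\epsilon$ with $1/\epsilon$ an integer, there is a smooth path $\mathbf r(t)$
in one unit cell, of period $T=J\epsilon$, such that at depth
$V_0=\beta\epsilon^{1-2M}$ the Floquet operator of Eq.~(\ref{H}) obeys}
\begin{align}
\hat F&\simeq1-iT\,(\hat H_*+\epsilon H_1+\epsilon^2H_2+\cdots),\label{main}\\
\hat H_*&=K(\mathbf p-\mathbf A)^2+U+\bar w. \label{Hstar}
\end{align}
\textit{The $H_j$ are differential operators, and $\bar w$ is a smooth function
with $\min w\leq\bar w\leq\max w$.}

\textit{Moreover, let $P(\mathbf k)$ project onto a finite group of bands of
$\hat H_*$ that is separated from the others at every $\mathbf k$. For each $N$
there is a continuous periodic family of projectors $P_\epsilon(\mathbf
k)=P(\mathbf k)+O(\epsilon)$, with the same Chern numbers, such that at all
times $t=T,2T,\dots$}
\begin{equation}
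\big\|(1-P_\epsilon)\,\hat F^{\,t/T}P_\epsilon\big\|\leq c_N\,\epsilon^N t.
\label{leak}
\end{equation}
\textit{The quasi-energies of $P_\epsilon\hat FP_\epsilon$ equal the band
energies of $\hat H_*$ up to $O(\epsilon)$.}

A constant part of $\mathbf A$ would only shift $\mathbf k$, so the zero mean is
no restriction. We build the drive with two methods, on two time scales. For a
vector field $\mathbf X$, write $D_{\mathbf X}=\mathbf
X\cdot\nabla+\frac12\nabla\cdot\mathbf X$, so that $e^{sD_{\mathbf X}}$ is the
unitary action of the flow of $\mathbf X$.

\textbf{Method I.} A fast cycle of duration $\tau=\epsilon^M$ produces
first-order and scalar terms. Take finitely many triples $(\mathbf X,\mathbf
Y,u)$ of real trigonometric polynomials with zero mean, each made of two vector
fields and a function. We show in Secs.~A--C of the Supplementary Materials that
there are common constants $M\geq3$ and $\beta$, and a smooth waveform for each
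triple, such that one cycle at depth $V_0=\beta\epsilon^{1-2M}$ gives
\begin{align}
\hat F_{\rm c}&\simeq1+\epsilon^{M-1}D_{\mathbf X}+\epsilon^ML+\cdots,
\label{cycle}\\
L&=-i(\mathbf p^2+w+u)+D_{\mathbf Y}. \label{L}
\end{align}
All coefficients are differential operators. The waveform is a fixed function of
$t/\tau$ that vanishes near both ends, so cycles can be joined smoothly.

The idea is to place the desired terms at high order in the Magnus series. Many
momentum transfers are available there, so one lattice supplies every harmonic.
The lower orders would be far larger, and the waveform is chosen to cancel them
exactly.

\textbf{Method II.} Repeating a cycle $\epsilon^{1-M}$ times gives a block of
duration $\epsilon$, which carries out a finite flow. In Sec.~D we show that
\begin{equation}
\hat F_{\rm b}\simeq e^{D_{\mathbf X}}\Big[1+\epsilon\int_0^1\!ds\,
e^{-sD_{\mathbf X}}Le^{sD_{\mathbf X}}+\cdots\Big], \label{block}
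\end{equation}
where the bracket is a series of differential operators. Follow this block by
one with $\mathbf X\to-\mathbf X$ and the same $L$. The flows cancel, and the
pair gives
\begin{equation}
1+2\epsilon\int_0^1ds\,e^{-sD_{\mathbf X}}Le^{sD_{\mathbf X}}+\cdots.
\label{pair}
\end{equation}
The kinetic energy is thus averaged over deformed coordinates, and we use this
to increase it.

\textit{General Case. } We now derive Eq.~(\ref{main}). Take a nonzero $\mathbf
q\in\Lambda^*$ and a unit vector $\mathbf e\perp\mathbf q$. Use the three shears
\begin{equation}
\mathbf X=f_j\,\mathbf e,\qquad f_j=\xi\cos(\mathbf q\cdot\mathbf x+2\pi j/3),
\end{equation}
with $j=0,1,2$ and $\mathbf Y=u=0$. Each $f_j$ is constant along $\mathbf e$, so
the flow is exactly $\mathbf x\to\mathbf x+sf_j\mathbf e$, and
\begin{align}
e^{-sD_{\mathbf X}}\,\mathbf p\,e^{sD_{\mathbf X}}
&=\mathbf p+s\nabla f_j\,(\mathbf e\cdot\mathbf p),\\
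e^{-sD_{\mathbf X}}\,w\,e^{sD_{\mathbf X}}&=w(\mathbf x-sf_j\mathbf e).
\label{wshift}
\end{align}
We have $\sum_jf_j=0$ and $\sum_j|\nabla f_j|^2=\frac32\xi^2q^2$. By
Eq.~(\ref{pair}), the three pairs of blocks therefore contribute the kinetic
term
\begin{equation}
-i\epsilon\big[\,6\,\mathbf p^2+\xi^2q^2(\mathbf e\cdot\mathbf p)^2\,\big].
\label{amp}
\end{equation}

Any direction of $\Lambda$ can serve as $\mathbf e$, and these directions are
dense. The cone spanned by the matrices $\mathbf e\mathbf e^T$ hence contains
every positive definite matrix. In particular $\sum_{l=1}^{l_0}c_l\mathbf
e_l\mathbf e_l^T=1$ for some $c_l>0$. Put $J=6l_0+1$, and run the six blocks for
each $l$ with $\xi_l^2q_l^2=J(K-1)c_l$. Add one last block with
\begin{equation}
\mathbf X=0,\quad\mathbf Y=2JK\mathbf A,\quad u=J(K\mathbf A^2+U),
\end{equation}
where the mean of $u$ is dropped as an overall phase.

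The $J$ blocks last a time $T=J\epsilon$, and their kinetic terms add up to
$-i\epsilon JK\mathbf p^2$. Since $\mathbf p\cdot\mathbf A+\mathbf A\cdot\mathbf
p=-2iD_{\mathbf A}$, the whole first-order term is $-iT\hat H_*$. Here $\bar w$
is the average of Eq.~(\ref{wshift}) over $s$ and over the blocks, so it lies
between $\min w$ and $\max w$. This proves Eq.~(\ref{main}). The statements
about bands follow from it by perturbation theory to all orders, given in Sec.~E.

\textit{Two-Dimensional Case. } The three-beam honeycomb lattice
$v=\sum_{j=1}^3\cos(\mathbf g_j\cdot\mathbf x)$, with $\mathbf g_1+\mathbf
g_2+\mathbf g_3=0$ and $|\mathbf g_j|=g$, meets our assumptions. Shears with
$\mathbf q=\mathbf g_j$ and a common amplitude $\xi$ give $J=19$ and
\begin{equation}
K=1+\tfrac{3}{38}\,\xi^2g^2.
\end{equation}
The tunable lattice \cite{Tarruell} used in Ref.~\cite{ZZ} also qualifies when
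its sublattice offset vanishes. It is then even and contains the wave vectors
$k_r(1,\pm1)$ and $k_r(0,2)$, where $k_r$ is the laser wave number.

A honeycomb $U$ with a staggered field $\nabla\times\mathbf A$ gives Haldane's
setting in the continuum. Flat bands come from a different choice. Let
$B=2\pi n_\phi/S$, where $S$ is the cell area and $n_\phi$ a positive integer. A
uniform field $B$ has no periodic vector potential. However, its flux can be
returned through a thin tube in each cell, from which $U$ repels the atoms. An
integer number of flux quanta in such a tube has no effect on the atoms outside
\cite{AB}. Section~F makes this precise, and the theorem then gives the
following.

\textbf{Corollary.} \textit{Let $w=0$, and fix $K\geq1$, $\eta>0$ and an integer
$l\geq1$. Rigid shaking produces $l+1$ groups of $n_\phi$ Floquet bands, labeled
$j=0,\dots,l$, each obeying Eq.~(\ref{leak}). The quasi-energies of group $j$
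lie within $\eta+O(\epsilon)$ of $(2j+1)KB$. All groups have the same Chern
number, $+1$ or $-1$, and they are the dressed lowest bands of $\hat H_*$.}

Fill the lowest $l$ groups with noninteracting fermions. Then $n=lB/2\pi$ and
$|C|=l$, so the right side of Eq.~(\ref{bound}) is $2B$. Restoring units, our
gap is
\begin{equation}
\Delta\geq K\,\frac{2\pi\hbar^2n}{m|C|}-2\eta-O(\epsilon), \label{gap}
\end{equation}
and the width of each group is at most $2\eta+O(\epsilon)$. For example, three
beams at $120^\circ$ give $S=8\pi^2/(3\sqrt3\,k_r^2)$. With one atom per cell,
the static bound is $(3\sqrt3/2\pi)E_{\rm r}\approx0.83E_{\rm r}$, where
$E_{\rm r}$ is the recoil energy. The shaken lattice approaches $K$ times this
value, for any $K$.

Equation~(\ref{gap}) is a gap between dressed low-energy bands. Highly excited
states may fold into the same quasi-energy window, and we do not claim a
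spectral gap for the whole operator $\hat F$. What Eq.~(\ref{leak}) shows is
that these states decouple to every order. The fraction of atoms lost by time
$t$ is at most $(c_N\epsilon^Nt)^2$ for any chosen $N$, while $V_0$ grows only
as a fixed power of $1/\epsilon$.

The gap also has its usual protective role. Suppose $\max w-\min w$ is smaller
than the gap of $\hat H_*$ at $w=0$. Then $\bar w$ cannot close that gap. The
same drive therefore gives the same Chern number and a bound of the same form as
Eq.~(\ref{leak}).

\textit{Final Remark:} The theorem also holds in three dimensions, one of the
extensions suggested in Ref.~\cite{ZZ}. It is an existence result. The waveform
solves a finite set of equations, but we have not computed it or estimated the
constants, and $M$ grows with the harmonics in $\mathbf A$ and $U$. The weak
drive of Ref.~\cite{ZZ} is given up. Photon scattering, interactions and state
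preparation are not treated. It remains to find how far Eq.~(\ref{bound}) can be
exceeded at laboratory depths.

\begin{widetext}

\section{Supplementary Materials}

Vectors are written in ordinary type below. Trigonometric polynomials have
period $\Lambda$.

\subsection{A. Commutators generated by the lattice}

Let $\mathfrak g_{a,b}$ be the real span of the iterated commutators that
contain $a$ factors $-iv(x-r)$, with arbitrary $r$ in each, and $b$ factors
$-ip^2$. This space is finite dimensional. Its elements are anti-Hermitian
differential operators with trigonometric coefficients. Each commutator lowers
the total order by one, so their order is at most $b-a+1$, and $\mathfrak
g_{a,b}=0$ for $a>b+1$. We claim that for real trigonometric polynomials $u$ and
$X$ of zero mean,
\begin{equation}
-iu\in\mathfrak g_{a,a-1},\qquad D_X\in\mathfrak g_{a,a}
\qquad\text{for all sufficiently large }a. \label{span}
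\end{equation}

It suffices to work in the complexified spaces, whose anti-Hermitian elements
form the real ones. With $e_q=e^{iq\cdot x}$, direct calculation gives
\begin{equation}
[[p^2,e_q],e_g]=2(q\cdot g)\,e_{q+g},\qquad
[p^2,e_q]=-2iD_{qe_q},\qquad
[D_{qe_q},D_{ge_g}]=i(q\cdot g)\,D_{(g-q)e_{q+g}}. \label{comm}
\end{equation}
Say that $q$ \emph{has degree} $a$ if $e_q$ lies in the complexification of
$\mathfrak g_{a,a-1}$. Let $\mathcal G$ be the set of differences
$\kappa_i-\kappa_j$, $i\neq j$. Fourier transformation in $r$ shows that every
$g\in\mathcal G$ has degree one. By Eq.~(\ref{comm}), if $q$ has degree $a$,
$g\in\mathcal G$ and $q\cdot g\neq0$, then $q+g$ has degree $a+1$.

The triangle $\kappa_0\kappa_1\kappa_2$ has at most one right angle. So some
$g\in\mathcal G$ is a sum of two non-orthogonal elements of $\mathcal G$, and
has degrees one and two. The steps $g\to2g\to g$ add two to the degree. Hence
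this $g$ has every degree $a\geq1$.

Suppose $q\neq0$ has all large degrees, and let $g=\kappa_i-\kappa_j$. We show
that $q+g$ does too. This is immediate if $q\cdot g\neq0$. Otherwise choose $l$
with $q\cdot g'\neq0$, where $g'=\kappa_i-\kappa_l$, and put
$g''=\kappa_l-\kappa_j$. Then $q\cdot g''=-q\cdot g'\neq0$, so either vector can
be added first. The numbers $(q+g')\cdot g''$ and $(q+g'')\cdot g'$ are
different, so the second step is allowed in at least one order. For $d\geq2$ the
set $\Lambda^*\setminus\{0\}$ is connected by steps in $\mathcal G$. Thus every
nonzero reciprocal vector has all large degrees, which is the first claim.

For the second claim, fix $Q\neq0$ and a basis vector $g=\kappa_j-\kappa_0$.
Changing the sign of $g$ if necessary, we have $q\cdot g\neq0$ for $q=Q-g$,
because $Q\cdot g$ and $-Q\cdot g$ cannot both equal $g^2$. In particular
$q\neq0$. For all large $a$, Eq.~(\ref{comm}) puts both $D_{(2g-Q)e_Q}$ and
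$D_{Qe_Q}$ in the complexification of $\mathfrak g_{a,a}$. It therefore contains
$D_{ge_Q}$ for every basis vector $g$. This proves Eq.~(\ref{span}).

\subsection{B. Choice of the waveform}

Put $w=0$ for now. In terms of $\theta=t/\tau$ and $\lambda=V_0\tau$, one cycle
is governed by
\begin{equation}
i\partial_\theta\psi=[\tau p^2+\lambda v(x-r(\theta))]\psi. \label{theta}
\end{equation}
Treat $\lambda$ and $\tau$ as independent formal variables. The logarithm of the
formal propagator is the Magnus series
$\Omega=\sum\lambda^a\tau^b\Omega_{ab}$, with $\Omega_{ab}\in\mathfrak g_{a,b}$.
Using Eq.~(\ref{span}), choose $M\geq3$ so that for all the given triples
\[
D_X\in\mathfrak g_{M-1,M-1},\qquad D_Y\in\mathfrak g_{M,M},\qquad
-iu\in\mathfrak g_{2M,2M-1}.
\]
Discarding terms with $b\geq2M$ gives a finite-dimensional nilpotent Lie algebra
$\mathfrak n=\bigoplus_{b<2M}\lambda^a\tau^b\mathfrak g_{a,b}$. We call the
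image of $\Omega$ in $\mathfrak n$ the \emph{symbol} of the waveform. Symbols of
successive waveforms combine by the Baker--Campbell--Hausdorff formula.

Consider first step waveforms, which hold the lattice at finitely many positions
for positive durations, with the total duration left free. Call one
\emph{regular} if the derivative of its symbol with respect to the durations is
onto $\mathfrak n$. We use Krener's theorem \cite{Krener}: if the brackets of a
family of vector fields span the tangent space, then some finite composition of
their flows has a surjective derivative with respect to the flow times, at
positive times. The elements $-i[\tau p^2+\lambda v(x-r)]$ generate $\mathfrak
n$, because their average over $r$ is $-i\tau p^2$. So a regular waveform
exists. Concatenation with other step waveforms preserves regularity.

Choose an integer $n_0$ so large that no nonzero wave vector occurring in
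$\mathfrak n$ belongs to $n_0\Lambda^*$. The inversion $x\to-x$ and the
translations by $\Lambda/n_0$ generate a finite group $\Gamma$ of automorphisms
of $\mathfrak n$. Since $v$ is even, they act on symbols by inverting or
translating the waveform, and they preserve regularity.

We now symmetrize as in Ref.~\cite{Sussmann}. Let $\mathfrak n_j$ consist of the
terms with $a+b\geq j$. Suppose a regular waveform has symbol $Z+Z'$, with $Z$
invariant under $\Gamma$ and $Z'\in\mathfrak n_j$. This holds at the start with
$Z=0$ and $j=1$. Concatenate the images of the waveform under all
$\gamma\in\Gamma$. Every nonzero commutator in the product formula involves some
$\gamma Z'$, so the new symbol is
\[
|\Gamma|Z+\sum_{\gamma\in\Gamma}\gamma Z'\quad\text{modulo }\mathfrak n_{j+1}.
\]
The displayed part is invariant. After finitely many repetitions we obtain a
regular waveform with an invariant symbol $Z$. Rescaling the durations only
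rescales $\lambda$ and $\tau$, so we may take the total duration to be one. Then
$Z_{01}=-ip^2$. By invariance, every $Z_{ab}$ has constant coefficients and is
even in $p$. For $b\leq a$ its order is at most one, so it is an imaginary
constant. Denote the sum of these constant terms by $-i\alpha(\lambda,\tau)$.

By regularity, the durations can be chosen as continuous functions of a
prescribed symbol in a small closed ball around $Z$. Take all positions in a
unit cell containing the origin. Replace each jump by a smooth ramp of duration
$\delta$, and include ramps that let the waveform rest at the origin near both
ends, keeping the total duration. This changes the symbol continuously, and by
$O(\delta)$ uniformly on the ball. For small $\delta$, Brouwer's fixed point
theorem shows that every symbol in the ball of half the radius is still
attained. So for large $\beta$ each triple has a smooth waveform with symbol
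\begin{equation}
Z+\beta^{1-M}(\lambda\tau)^{M-1}D_X+\beta^{-M}(\lambda\tau)^MD_Y
-i\beta^{-2M}\lambda^{2M}\tau^{2M-1}u. \label{symbol}
\end{equation}
Its total duration is one, as the coefficient of $-i\tau p^2$ shows.

\subsection{C. Expansion of one cycle}

We now set $\tau=\epsilon^M$ and $\lambda=\beta\epsilon^{1-M}$, so that
$\mu\equiv\lambda\tau=\beta\epsilon$. The monomial $\lambda^a\tau^b$ becomes a
multiple of $\epsilon^\nu$ with $\nu=a+M(b-a)$. Let $\Omega'=\Omega+i\alpha$.
Apart from $-i\tau p^2$ and the three added terms of Eq.~(\ref{symbol}), every
term of $\Omega'$ has $b>a\geq1$ or $b\geq2M$. In both cases $\nu\geq M+1$,
since $a\leq b+1$. Hence, formally,
\begin{equation}
\Omega'=\epsilon^{M-1}D_X+\epsilon^M(-ip^2+D_Y-iu)+O(\epsilon^{M+1}).
\label{Omega}
\end{equation}

This does not yet control the true propagator, because $\lambda$ is large. We
remove the large part with an eikonal phase, a device also used for short-time
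control in Ref.~\cite{BCP}. Writing $\psi=e^{-i\lambda\phi}\mathcal A\psi_0$
solves Eq.~(\ref{theta}) if
\begin{equation}
\partial_\theta\phi=v(x-r(\theta))+\mu|\nabla\phi|^2,\qquad
\partial_\theta\mathcal A=(-i\tau p^2+2\mu D_{\nabla\phi})\mathcal A,
\qquad\phi(0)=0,\quad\mathcal A(0)=1. \label{wkb}
\end{equation}
Only the small parameters $\mu$ and $\tau$ appear here. Successive integration
gives $\phi=\sum_j\mu^j\phi_j$, where the $\phi_j$ are real trigonometric
polynomials in $x$. It gives $\mathcal A$ as a series in $\mu$ and $\tau$ whose
coefficients are differential operators. Formal solutions of Eq.~(\ref{theta})
are unique, so at $\theta=1$
\begin{equation}
e^{-i[\lambda\phi(1)-\alpha]}\mathcal A(1)=e^{\Omega'}. \label{match}
\end{equation}

Let $\mathcal R$ be the ring of formal series whose monomials all satisfy
$4\nu\geq a+b$. Only finitely many of these monomials have a given $\nu$, and
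all nonconstant ones have $\nu>0$. Our substitution therefore maps $\mathcal R$
homomorphically to power series in $\epsilon$. The ring contains $\mu$ and
$\tau$, and hence $\mathcal A(1)^{\pm1}$. It also contains $\Omega'$: terms with
$a\leq b$ have $\nu\geq b$, and the others have $a=b+1\geq2M$ and $\nu=a-M\geq
a/2$. Solving Eq.~(\ref{match}) for the phase and taking the logarithm shows
that $\lambda\phi(1)-\alpha\in\mathcal R$. So this phase contains only positive
powers of $\epsilon$.

Now truncate $\phi$ and $\mathcal A$ at total degree $n\geq2M$ in $\mu$ and
$\tau$. The function $e^{-i\lambda\phi^{(n)}}\mathcal A^{(n)}\psi_0$ satisfies
Eq.~(\ref{theta}) up to a residual whose norm is at most
\[
c\,[\lambda\mu^{n+1}+(\mu+\tau)^{n+1}]\,\|\psi_0\|_{H^{2n+2}}
\leq c'\epsilon^{n+2-M}\|\psi_0\|_{H^{2n+2}}.
\]
The large phase has modulus one and does not affect this estimate. By Duhamel's
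formula and unitarity, the true solution at $\theta=1$ differs from this
function by no more than the same bound. After removing $\alpha$, the phase at
$\theta=1$ is $O(\epsilon)$ and can be Taylor expanded. Since $n$ is arbitrary,
$e^{i\alpha}\hat F_{\rm c}\simeq e^{\Omega'}$ in the sense of Eq.~(\ref{asym}).
As $2M-2\geq M+1$, Eq.~(\ref{Omega}) gives Eq.~(\ref{cycle}) for $w=0$.

For $w\neq0$, replace $p^2$ by $p^2+w$ in Eq.~(\ref{wkb}). The phase $\phi$ is
unchanged and the same residual estimate holds. The series $\mathcal A(1)$
changes by $-i\tau w+O(\epsilon^{M+1})$, and its prefactor in Eq.~(\ref{match})
is $1+O(\epsilon)$. This proves Eq.~(\ref{cycle}) in general.

\subsection{D. Expansion of one block}

Put $h=\epsilon^{M-1}$. The formal logarithm of Eq.~(\ref{cycle}) is $h\mathcal
L$, where $\mathcal L=D_X+\sum_{j\geq1}\epsilon^jL_j$ and $L_1=L$. The equation
$\partial_sy=\mathcal Ly$ with $y(0)=\psi$ has the formal solution
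$y=\sum_j\epsilon^jy_j$, where
\[
y_0(s)=e^{sD_X}\psi,\qquad
y_j(s)=\int_0^sds'\,e^{(s-s')D_X}\sum_{i=1}^jL_i\,y_{j-i}(s').
\]
Each $y_j(s)$ is $e^{sD_X}$ times a differential operator applied to $\psi$.
Smooth flows are bounded on Sobolev spaces. So for $0\leq s\leq1$, all Sobolev
norms of $y_j$ and of its $s$-derivatives are bounded by Sobolev norms of
$\psi$.

Let $y^{(n)}$ be the sum up to $j=n$. Expand $\hat F_{\rm c}\,y^{(n)}(s)$ using
Eq.~(\ref{cycle}), and $y^{(n)}(s+h)$ using Taylor's theorem. Both agree with
$e^{h\mathcal L}y(s)$ through order $\epsilon^n$. Hence
\[
\|\hat F_{\rm c}\,y^{(n)}(s)-y^{(n)}(s+h)\|\leq
c\,\epsilon^{n+1}\|\psi\|_{H^R}
\]
for some $R$. Summing over the $1/h$ cycles and using unitarity gives $\|\hat
F_{\rm c}^{1/h}\psi-y^{(n)}(1)\|\leq c\,\epsilon^{n+2-M}\|\psi\|_{H^R}$. Since
$n$ is arbitrary, this proves Eq.~(\ref{block}).

\subsection{E. Dressed bands and their lifetime}

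Write $Q=1-P$ and $H'=\sum_{j\geq1}\epsilon^jH_j$. Following Bloch's
perturbation method \cite{Bloch}, we seek $W=\sum_{j\geq1}\epsilon^jW_j$, with
$W_j=QW_jP$, such that the range of $P+W$ is formally invariant under $\hat
H_*+H'$. The condition is
\[
\hat H_*W-W\hat H_*=-QH'(P+W)+WPH'(P+W).
\]
At order $\epsilon^j$ the right side involves only $W_i$ with $i<j$. Applied to
an eigenvector of $\hat H_*$ in the range of $P$, with energy $E$, the equation
is solved by $(\hat H_*-E)^{-1}Q$. This operator is uniformly bounded because
the bands are separated. By elliptic regularity the range of each $W_j$ consists
of smooth functions, with uniform Sobolev bounds. The solution is unique, and it
is continuous and periodic in $k$. The $H_j$ need not be Hermitian for this.

Let $W^{(N)}$ be the sum up to $j=N$, with $N\geq1$. The range of $P+W^{(N)}$ is
finite dimensional and smooth, so Eq.~(\ref{main}) gives, in operator norm,
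\begin{equation}
\hat F\,(P+W^{(N)})=(P+W^{(N)})\,G+O(\epsilon^{N+2}),\qquad
G=P-iT\,[P\hat H_*P+O(\epsilon)], \label{inv}
\end{equation}
where $G$ acts in the range of $P$. Let $P_\epsilon$ be the orthogonal projector
onto the range of $P+W^{(N)}$. Then $\|P_\epsilon-P\|=O(\epsilon)<1$, so the two
bundles are isomorphic and have the same Chern numbers. Equation~(\ref{inv})
gives the statement about quasi-energies, and also $\|(1-P_\epsilon)\hat
FP_\epsilon\|\leq c\,\epsilon^{N+2}$. Inserting $1=P_\epsilon+(1-P_\epsilon)$
gives
\[
\|(1-P_\epsilon)\hat F^{j}P_\epsilon\|\leq
\|(1-P_\epsilon)\hat FP_\epsilon\|+\|(1-P_\epsilon)\hat F^{j-1}P_\epsilon\|.
\]
Equation~(\ref{leak}) follows by induction on $j=t/T$.

\subsection{F. Landau levels from periodic potentials}

Start from the Landau Hamiltonian with $n_\phi$ flux quanta per cell. On
magnetic Bloch functions its eigenvalues are $(2j+1)B$, each with multiplicity
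$n_\phi$, and all levels have the same Chern number $\pm1$ \cite{TKNN}. We
modify it in four steps.

(i) Impose Dirichlet conditions on a disc of radius $\rho$ in each cell. Points
have zero capacity in two dimensions, so the form domains increase to a dense
subspace of the original one as $\rho\to0$.

(ii) Magnetic Bloch functions at $k=0$ are sections of a line bundle over the
torus. This bundle is trivial once a disc of radius $\rho/2$ is removed, so
there it has a smooth section of modulus one. Dividing by this section is a
gauge transformation independent of $k$. It maps the operator of step (i) to
$(p-A)^2$ on ordinary Bloch functions with the same Dirichlet condition, where
$A$ is smooth and periodic. Extend $A$ smoothly into the disc.

(iii) Replace the Dirichlet condition by a potential $z\chi(x)$, where
$\chi\geq0$ is smooth, periodic and positive exactly on the open discs. As
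$z\to\infty$, the forms increase to the Dirichlet form.

(iv) Approximate $A$ and $z\chi$ uniformly by trigonometric polynomials. This is
an arbitrarily small perturbation in the sense of forms. Remove the mean of $A$
by a shift of $k$.

In steps (i) and (iii), the monotone convergence theorems for quadratic forms
\cite{Simon} give strong convergence of the resolvents, extended by zero into
the discs. The resolvents are monotone and dominated by a compact operator, so
they converge in norm. By Dini's theorem the convergence is uniform in $k$.

Choose $\rho$ small, then $z$ large, and then the approximation in step (iv)
fine enough. The lowest $l+1$ groups of bands then lie within $\eta/K$ of the
Landau energies and are separated from all higher bands. Their projectors change
by less than one in norm in each approximation, so their Chern numbers are
unchanged. Multiply the resulting Hamiltonian by $K$ and apply the theorem to
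each group. This proves the corollary.

\end{widetext}

\begin{thebibliography}{99}
\bibitem{Oka} T. Oka and H. Aoki, Phys. Rev. B \textbf{79}, 081406(R) (2009).

\bibitem{ZZ} W. Zheng and H. Zhai, \textit{Floquet Topological States in Shaking
Optical Lattices}, arXiv:1402.4034.

\bibitem{Haldane} F. D. M. Haldane, Phys. Rev. Lett. \textbf{61}, 2015 (1988).

\bibitem{Jotzu} G. Jotzu \textit{et al.}, Nature \textbf{515}, 237 (2014).

\bibitem{Flaschner} N. Fl\"aschner \textit{et al.}, Science \textbf{352}, 1091
(2016).

\bibitem{Wintersperger} K. Wintersperger \textit{et al.}, Nature Phys.
\textbf{16}, 1058 (2020).

\bibitem{Baur} S. K. Baur, M. H. Schleier-Smith, and N. R. Cooper,
arXiv:1402.3295.

\bibitem{Cooper} N. R. Cooper, Phys. Rev. Lett. \textbf{106}, 175301 (2011). For
a driven version see T. Andrijauskas, I. B. Spielman, and G. Juzeli\=unas,
arXiv:1705.11101.

\bibitem{OF} Y. Onishi and L. Fu, Phys. Rev. X \textbf{14}, 011052 (2024).

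\bibitem{Weinberg} M. Weinberg \textit{et al.}, Phys. Rev. A \textbf{92}, 043621
(2015).

\bibitem{SW} A. Sagiv and M. I. Weinstein, arXiv:2105.00958 and
arXiv:2304.10685. For strong driving within an effective model of graphene see
G. Bal and D. Massatt, arXiv:2101.06330.

\bibitem{CoxLevi} G. Cox and M. Levi, arXiv:1707.04970.

\bibitem{BP} K. Beauchard and E. Pozzoli, arXiv:2410.02383.

\bibitem{DN} A. Duca and V. Nersesyan, \textit{Bilinear control and growth of
Sobolev norms for the nonlinear Schr\"odinger equation}, arXiv:2101.12103.

\bibitem{Arenz} C. Arenz, D. I. Bondar, D. Burgarth, C. Cormick, and H. Rabitz,
arXiv:1806.00444; S. C. Burd \textit{et al.}, arXiv:2304.05529.

\bibitem{Sussmann} H. J. Sussmann, SIAM J. Control Optim. \textbf{25}, 158
(1987). For recent work on Lie-algebraic synthesis of Floquet Hamiltonians see
E. Onorati, H. Apel, M. M. Wolf, and T. Cubitt, arXiv:2610.01878.

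\bibitem{Tarruell} L. Tarruell, D. Greif, T. Uehlinger, G. Jotzu, and T.
Esslinger, Nature \textbf{483}, 302 (2012).

\bibitem{AB} Y. Aharonov and D. Bohm, Phys. Rev. \textbf{115}, 485 (1959).

\bibitem{Krener} A. J. Krener, SIAM J. Control \textbf{12}, 43 (1974).

\bibitem{BCP} K. Beauchard, R. Carles, and E. Pozzoli, arXiv:2510.14461.

\bibitem{Bloch} C. Bloch, Nucl. Phys. \textbf{6}, 329 (1958).

\bibitem{TKNN} D. J. Thouless, M. Kohmoto, M. P. Nightingale, and M. den Nijs,
Phys. Rev. Lett. \textbf{49}, 405 (1982).

\bibitem{Simon} B. Simon, J. Funct. Anal. \textbf{28}, 377 (1978).
\end{thebibliography}
\end{document}
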